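\documentclass[aps,prd,amsmath,amssymb,nofootinbib,onecolumn,10pt]{revtex4-1}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{quoted}{Exterior stability}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\beth}{}
\renewcommand{\beth}{\bar{\eth}}
\newcommand{\bg}[1]{\mathring{#1}}

\begin{document}

\title{Logarithmic falloff of the Weyl scalar $\Psi_0$ in Bowen--York black hole spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
According to the peeling theorem, the Weyl scalars of an isolated system decay as $\Psi_j=O(r^{j-5})$ along outgoing light rays. Hinder, Wardell and Bentivegna recovered these exponents to within 4\% in a simulation of one Bowen--York binary. We determine the falloff analytically, in the full nonlinear theory, for puncture data with any number of holes, any masses and spins, and any momenta that sum to zero. The scalars $\Psi_1,\dots,\Psi_4$ peel, but
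$\Psi_0=-\frac{297}{64}M\dot Q_{ij}m^im^j\,r^{-5}\ln r+O(r^{-5})$,
where $M$ is the ADM mass and $\dot Q_{ij}$ is the initial rate of change of the Newtonian quadrupole moment. Peeling holds if and only if $\dot Q_{ij}=0$. It therefore fails for every binary whose holes carry momentum, and no choice of tetrad restores it. These statements are unconditional at early retarded times. The coefficient of the logarithm is conserved for as long as the metric keeps a weak form of asymptotic flatness.
\end{abstract}

\maketitle

\section{Introduction}

A large part of what is known about black hole collisions comes from evolving the conformally flat initial data of Bowen and York~\cite{BY} in their puncture form~\cite{BB}. The resulting spacetimes are a natural testing ground for general statements about isolated systems. One such statement is the peeling theorem~\cite{Sachs,NP}, which underlies the extrapolation of the Weyl scalars to infinite radius in numerical relativity (NR)~\cite{Iozzo}. Its hypothesis is a regularity condition at null infinity, and it is not evident which Cauchy data satisfy it.

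Pollney \emph{et al.}~\cite{Pollney} measured the falloff in a binary simulation and found anomalous rates for $\Psi_0$ and $\Psi_1$. Hinder, Wardell and Bentivegna~\cite{HWB} repeated the measurement with an independent analysis code and obtained all five expected exponents to within 4\%. Numerical noise confined their fits for $\Psi_0$ and $\Psi_1$ to $30M\le r\le45M$.

The analytic results known to us do not settle the matter. Peeling was proved by Klainerman and Nicol\`o~\cite{KN} when the metric approaches Schwarzschild faster than $r^{-3}$ and the extrinsic curvature decays faster than $r^{-4}$; see~\cite{Shen,LOW} for later developments. Binary puncture data meet neither condition. The theorems of Hintz and Vasy~\cite{HV,Hintz} do apply to them, but allow logarithms without deciding which ones occur. Using Friedrich's expansions at spatial infinity~\cite{Friedrich}, and assuming that these approximate the true solution, Valiente Kroon~\cite{VK} concluded that Brill--Lindquist, Misner and unboosted Bowen--York data peel. He expected that data with linear momentum, or with a more singular extrinsic curvature, would not. For unbound scattering, a violation $\Psi_0\sim r^{-4}$ has been derived from conditions in the infinite past~\cite{Damour,Chr,Kehr,KK,CR,BC}.

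In this work we find the falloff for the class of data evolved in~\cite{HWB}, with no restriction on separations, speeds or spins. Four of the scalars peel. The fifth contains a term $r^{-5}\ln r$, whose coefficient we obtain in closed form. For a binary this coefficient vanishes in at most four directions, two of which lie on the line through the punctures. We also find the leading radiation at early times, and a modification of the data that restores peeling.

The one deep result that we assume is Hintz's exterior stability theorem~\cite{Hintz}. The strategy of improving a crude energy bound by integration along the two null directions is taken from~\cite{HV,KK}. Section~\ref{sec:method} sets up the estimates, Sec.~\ref{sec:results} states and proves the theorems, and Sec.~\ref{sec:disc} discusses their scope. Units have $G=c=1$, and the signature is $(-,+,+,+)$.

\section{Methodology}
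\label{sec:method}

\subsection{The Weyl scalars and the peeling theorem}

For a null tetrad with $\ell\cdot n=-1$ and $m\cdot\bar m=1$, the Weyl scalars are
\begin{gather*}
\Psi_0=C(\ell,m,\ell,m),\quad \Psi_1=C(\ell,n,\ell,m),\quad \Psi_2=C(\ell,m,\bar m,n),\\
\Psi_3=C(\ell,n,\bar m,n),\quad \Psi_4=C(n,\bar m,n,\bar m).
\end{gather*}
By \emph{peeling} we mean that $\Psi_j=O(r^{j-5})$ for all $j$ along outgoing null geodesics, where $r$ is comparable to an affine parameter. If this holds in any one tetrad, then the tetrad-independent quantity
\begin{equation}
I=\Psi_0\Psi_4-4\Psi_1\Psi_3+3\Psi_2^2 \label{eq:I}
\end{equation}
is $O(r^{-6})$.

We use the vacuum Newman--Penrose equations~\cite{NP}, with the sign conventions of~\cite{Stephani}. The derivatives $D,\Delta,\delta$ along $\ell,n,m$ have commutators
\begin{equation}
\begin{aligned}
{}[\Delta,D]&=(\gamma+\bar\gamma)D+(\epsilon+\bar\epsilon)\Delta-(\tau+\bar\pi)\bar\delta-(\bar\tau+\pi)\delta,\\
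[\delta,D]&=(\bar\alpha+\beta-\bar\pi)D+\kappa\Delta-\sigma\bar\delta-(\bar\rho+\epsilon-\bar\epsilon)\delta,\\
[\delta,\Delta]&=-\bar\nu D+(\tau-\bar\alpha-\beta)\Delta+\bar\lambda\bar\delta+(\mu-\gamma+\bar\gamma)\delta,\\
[\bar\delta,\delta]&=(\bar\mu-\mu)D+(\bar\rho-\rho)\Delta-(\bar\alpha-\beta)\bar\delta-(\bar\beta-\alpha)\delta .
\end{aligned}\label{eq:comm}
\end{equation}
The Bianchi identities are, for $1\le j\le4$ and $0\le j\le3$ respectively,
\begin{align}
D\Psi_j-\bar\delta\Psi_{j-1}&=-(j-1)\lambda\Psi_{j-2}+[j\pi-2(3-j)\alpha]\Psi_{j-1}
+[(5-j)\rho+2(2-j)\epsilon]\Psi_j-(4-j)\kappa\Psi_{j+1},\label{eq:BD}\\
\Delta\Psi_j-\delta\Psi_{j+1}&=j\nu\Psi_{j-1}+[2(2-j)\gamma-(j+1)\mu]\Psi_j
-[(4-j)\tau+2(1-j)\beta]\Psi_{j+1}+(3-j)\sigma\Psi_{j+2}.\label{eq:BN}
\end{align}
We need seven of the Ricci identities:
\begin{subequations}
\begin{align}
D\sigma-\delta\kappa&=(\rho+\bar\rho+3\epsilon-\bar\epsilon)\sigma-(\tau-\bar\pi+\bar\alpha+3\beta)\kappa+\Psi_0,\label{R1}\\
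D\tau-\Delta\kappa&=(\tau+\bar\pi)\rho+(\bar\tau+\pi)\sigma+(\epsilon-\bar\epsilon)\tau-(3\gamma+\bar\gamma)\kappa+\Psi_1,\label{R2}\\
D\beta-\delta\epsilon&=(\alpha+\pi)\sigma+(\bar\rho-\bar\epsilon)\beta-(\mu+\gamma)\kappa-(\bar\alpha-\bar\pi)\epsilon+\Psi_1,\label{R3}\\
\delta\rho-\bar\delta\sigma&=\rho(\bar\alpha+\beta)-\sigma(3\alpha-\bar\beta)+(\rho-\bar\rho)\tau+(\mu-\bar\mu)\kappa-\Psi_1,\label{R4}\\
D\mu-\delta\pi&=\bar\rho\mu+\sigma\lambda+\pi\bar\pi-(\epsilon+\bar\epsilon)\mu-(\bar\alpha-\beta)\pi-\nu\kappa+\Psi_2,\label{R5}\\
\delta\tau-\Delta\sigma&=\mu\sigma+\bar\lambda\rho+(\tau+\beta-\bar\alpha)\tau-(3\gamma-\bar\gamma)\sigma-\kappa\bar\nu,\label{R6}\\
\Delta\lambda-\bar\delta\nu&=-(\mu+\bar\mu+3\gamma-\bar\gamma)\lambda+(3\alpha+\bar\beta+\pi-\bar\tau)\nu-\Psi_4.\label{R7}
\end{align}
\end{subequations}

On the unit sphere, let $\hat x$ be the position vector and $\hat m=(\hat\theta+i\hat\phi)/\sqrt2$. Let $\eth$ and $\beth$ be the covariant derivatives of spin-weighted functions along $\hat m$ and its conjugate. On harmonics of spin weight 2 and degree $L\ge2$ we have $\eth\beth=-\frac12(L+2)(L-1)$.

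\subsection{Initial data and coordinates}

Puncture data are specified by distinct positions $x_A$, bare masses $m_A>0$, momenta $P_A$ and spins $S_A$. The spatial metric is $h_{ij}=\psi^4\delta_{ij}$. With $N$ the future unit normal, the extrinsic curvature is $K=-\frac12\mathcal L_Nh=\psi^{-2}\hat K$. Here $\hat K$ is the sum over the holes of
\begin{equation}
\frac{3}{2|y|^3}\Big[P_iy_j+P_jy_i-\Big(\delta_{ij}-\frac{y_iy_j}{|y|^2}\Big)P\cdot y\Big]
+\frac{3}{|y|^5}\big[(S\times y)_iy_j+(S\times y)_jy_i\big],\qquad y=x-x_A. \label{eq:BY}
\end{equation}
The conformal factor is $\psi=1+\sum m_A/(2|x-x_A|)+U$, where $U\ge0$ is bounded and vanishes at infinity. It solves $\partial_i\partial_i\psi=-\frac18|\hat K|^2\psi^{-7}$ away from the punctures~\cite{BB}.

We assume throughout that $\sum P_A=0$, and define
\begin{equation}
\dot Q_{ij}=\sum_A\Big(x_A^iP_A^j+x_A^jP_A^i-\tfrac23\delta_{ij}\,x_A\cdot P_A\Big),\qquad
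q=\dot Q_{ij}\hat m^i\hat m^j,\qquad Y=\dot Q_{ij}\hat x^i\hat x^j .
\end{equation}
These do not depend on the origin. They satisfy $\eth^2Y=2q$ and $\eth^4\bar q=6q$.

Write $R=|x|$. Since the total momentum vanishes, $\hat K=O(R^{-3})$, and the source for $\psi$ is $O(R^{-6})$. The multipole expansion of the Newtonian potential gives
\begin{equation}
\psi=1+\frac{M}{2R}+\frac{Y_2}{R^3}+O(R^{-4}\ln R), \label{eq:psi}
\end{equation}
once the origin is shifted to remove the dipole. Here $M>0$ is the ADM mass and $Y_2$ is a harmonic of degree 2. By interior elliptic estimates the expansion may be differentiated.

We introduce
\begin{gather*}
r=R\Big(1+\frac M{2R}\Big)^2,\qquad f=1-\frac{2M}r,\qquad r_*=r+2M\ln\Big(\frac r{2M}-1\Big),\\
u=t-r_*,\qquad v=t+r_*,\qquad w=-u,\qquad \xi=w/r,
\end{gather*}
and the region $\Omega=\{t\ge0,\ w\ge w_0\}$. The constant $w_0$ is large and is increased when convenient. In $\Omega$ we have $0<\xi\le2$ and $r\le r_*\le v\le4r$. On $t=0$ we have $\xi\ge1$, and null infinity is the limit $\xi\to0$ at fixed $u$.

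The derivative $\partial_r$ is taken at fixed $u$. We write $F=\cO(B)$ if $F$ and all its repeated derivatives with respect to $w\partial_u$, $r\partial_r$ and the rotations are $O(B)$ on $\Omega$. Using $w\partial_w$ and $v\partial_v$ in the coordinates $(w,v)$ gives the same notion. For functions on $t=0$ only tangential derivatives are meant. Constants may depend on the data. An operator \emph{costs} $B$ if it maps $\cO(B')$ into $\cO(BB')$.

A ring marks quantities of the Schwarzschild metric $\bg g$ of mass $M$, for which we use
\[
\bg\ell=\partial_r,\qquad \bg n=\bg\Delta=\partial_u-\tfrac12f\partial_r,\qquad \bg m=r^{-1}\hat m^A\partial_A .
\]
The index $A$ here runs over the two angles. The nonzero Newman--Penrose quantities are $\bg\rho=-1/r$, $\bg\mu=-f/2r$, $\bg\gamma=M/2r^2$, $\bg\Psi_2=-M/r^3$, and the angular connection $\bg\beta=-\bar{\bg\alpha}$. The last is $\cO(1/r)$ on each of finitely many angular patches that carry a smooth $\hat m$.

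We use the following consequence of Theorem~1.1 and Corollary~3.36 of~\cite{Hintz}.

\begin{quoted}[Hintz]
Let $1<a<2$. Suppose that smooth vacuum data satisfy $h-\bg h=\cO(r^{-2})$ and $K=\cO(r^{-3})$ for large $r$. Then there are $w_0$ and $b\in(0,\frac12)$ such that the development contains a region $(\Omega,g)$, with the given data on $t=0$, in which $k=g-\bg g$ obeys
\begin{equation}
k_{\mu\nu}=\cO(w^{-a}\xi),\qquad k(\bg\ell,\bg\ell),\ k(\bg\ell,\bg m)=\cO(w^{-a}\xi^{1+b}). \label{eq:k}
\end{equation}
The first bound refers to Cartesian components.
\end{quoted}

In the notation of~\cite{Hintz}, $a=1+\ell_0$ and $b$ is the weight at null infinity. The pointwise bounds follow from those given there by Sobolev embedding. The smallness required there is obtained by cutting off the Cauchy data of the gauge-fixed equations inside a large sphere and restricting to the domain of dependence of the unchanged part; compare~\cite{HV}.

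Our data satisfy the hypothesis. We fix $a=15/8$.

\subsection{Tetrad}

The NR tetrad~\cite{Lazarus,HWB} consists of $(N\pm e_r)/\sqrt2$ and $(e_\theta\pm ie_\phi)/\sqrt2$. Here $N$ is normal to the slices of constant $t$, and the triad is obtained by orthonormalising the coordinate directions. The results will be stated in this tetrad, but the proofs use a slightly different one.

Let $e$ be the outward unit normal of the sphere of constant $(t,r)$ within its slice, and put
\begin{equation}
\ell=f^{-1/2}(N+e),\qquad n=\tfrac12f^{1/2}(N-e). \label{eq:tetrad}
\end{equation}
Regard the induced metric of the sphere as a positive matrix relative to its Schwarzschild value, and obtain $m$ by applying the inverse square root of this matrix to $\bg m$. The $\Psi_j$ are then ordinary spin-weighted functions of the angles. We write $\Phi_j=r^{5-j}\Psi_j$.

By the first bound in~\eqref{eq:k}, this tetrad differs from the Schwarzschild one by $\cO(w^{-a}\xi)$. Inserting this and the second bound into $g(\ell,\bg m)=g(\ell,\ell)=0$ improves three components of $\ell$:
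\begin{equation}
\begin{aligned}
\ell-\bg\ell&=\cO(w^{-a}\xi)\,\bg\ell+\cO(w^{-a}\xi^{1+b})\{\bg n,\bg m,\bar{\bg m}\},\\
n-\bg n&=\cO(w^{-a}\xi)\{\bg\ell,\bg n,\bg m,\bar{\bg m}\},\qquad
m-\bg m=\cO(w^{-a}\xi)\{\bg m,\bar{\bg m}\}.
\end{aligned}\label{eq:frame}
\end{equation}
Braces denote linear combinations. In particular $D$ and $\delta$ cost $1/r=\xi/w$, and $\Delta$ costs $1/w$.

\begin{lemma}\label{lem:spin}
The coefficients $\rho$ and $\mu$ are real. Each spin coefficient differs from its Schwarzschild value by $\cO(w^{-a-1}\xi^p)$, where
\[
p=2+b\ \text{ for }\kappa;\qquad p=2\ \text{ for }\rho,\sigma,\nu;\qquad
p=1+b\ \text{ for }\epsilon,\tau,\pi,\alpha,\beta;\qquad p=1\ \text{ for }\lambda,\mu,\gamma .
\]
Moreover $\Psi_1=\cO(w^{-a-2}\xi^{2+b})$ and $\Psi_2-\bg\Psi_2=\cO(w^{-a-2}\xi^2)$.
\end{lemma}

\begin{proof}
The commutator $[\bar\delta,\delta]$ is tangent to the spheres, so $\rho$ and $\mu$ are real. Insert~\eqref{eq:frame} into~\eqref{eq:comm}. Every correction has $p\ge2$ unless $\Delta$ acts on a coefficient in~\eqref{eq:frame}. In $[\Delta,D]$ this gives $p=1$ for the $D$ component and $p=1+b$ for the others. In $[\delta,\Delta]$ it gives $p=1$ for the $\delta$ and $\bar\delta$ components only. Solving for the individual spin coefficients yields all the stated exponents except that of $\kappa$.

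For $\kappa$, apply $[\delta,D]$ to the function $u$. Since $\delta u=0$,
\[
\kappa\,\Delta u=(\delta-\bar\alpha-\beta+\bar\pi)Du .
\]
Here $Du=\cO(w^{-a}\xi^{1+b})$ and $\Delta u=1+\cO(w^{-a}\xi)$, so $p=2+b$. The bounds on $\Psi_1$ and $\Psi_2$ now follow from~\eqref{R4} and~\eqref{R5}.
\end{proof}

\subsection{Null geodesics}

Our estimates are uniform in $u$ and the angles. The next lemma shows that they describe the falloff along exact null geodesics.

\begin{lemma}\label{lem:geo}
The null geodesic that leaves $t=0$ at large $w$ with tangent $\ell$ stays in $\Omega$ and is future complete. The ratio of $r$ to its affine parameter has a positive limit. The values of $u$ and of the angles converge, and their total changes are $O(w^{1-a})$ and $O(w^{-a})$.
\end{lemma}

\begin{proof}
Let $p$ be the momentum covector, $E=-p_u$, and $J$ the angular part of $p$. Initially $J=0$, and $E-1$ and $p_r$ are $O(w^{-a})$. The Schwarzschild Hamiltonian is $Ep_r+\frac12fp_r^2+|J|^2/2r^2$.

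Suppose that $|J|\le M$, that $|E-1|\le\frac12$, and that $w$ stays within a factor 2 of its initial value. Every component of $k$ other than $k(\bg\ell,\bg\ell)$ enters the linearised Hamiltonian multiplied by $p_r$ or $J/r$. The null condition therefore gives $p_r=O(w^{-a}\xi^{1+b})$. Hamilton's equations then give
\[
r'=E+O(w^{-a}\xi),\qquad u',\ |J|',\ wE'=O(w^{-a}\xi^{1+b}),
\]
and an angular velocity $O(|J|/r^2+w^{-a}\xi/r)$. Since $\int\xi^{1+b}dr=O(w)$, integration improves the three suppositions when $w$ is large. They therefore hold for all time, and the claims follow.
\end{proof}

\subsection{Falloff equations}

For $s\ge0$, let $(\mathrm H_s)$ denote the statement
\[
\Psi_j-\bg\Psi_j=\cO(w^{-a-2}\xi^{5-j-s}),\qquad j=0,\dots,4 .
\]
It expresses peeling with a loss of $s$ powers. Each Cartesian derivative of $k$ costs at most $1/w$, so~\eqref{eq:k} gives $\Psi_j-\bg\Psi_j=\cO(w^{-a-2}\xi)$. Hence $(\mathrm H_4)$ holds.

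The Bardeen--Press--Teukolsky operator~\cite{BP,Teuk}, written for $\Phi_0$, is
\begin{equation}
\cT=\partial_r\circ\Big(\bg\Delta+\frac2r-\frac{6M}{r^2}\Big)-\frac{\eth\beth}{r^2}+\frac{3M}{r^3}. \label{eq:T}
\end{equation}

\begin{lemma}\label{lem:eqs}
If $(\mathrm H_s)$ holds, then
\begin{align}
r\partial_r\Phi_j&=\cO(w^{3-j-a}\xi^{b-s}),\qquad j=1,\dots,4,\label{eq:A}\\
\cT\Phi_0&=\cO(w^{1-2a}\xi^{1+b-s}).\label{eq:B}
\end{align}
\end{lemma}

\begin{proof}
In~\eqref{eq:BD}, isolate $[\partial_r-(5-j)\bg\rho]\Psi_j=r^{j-5}\partial_r\Phi_j$. Each remaining term is $\cO(w^{-a-3}\xi^{6-j+b-s})$, for the following reasons. The operators $D-\partial_r$, $\rho-\bg\rho$ and $\epsilon$ cost $w^{-a-1}\xi^{1+b}$. The coefficient $\kappa$ has one more power of $\xi$, which compensates for the slower decay of $\Psi_{j+1}$. The terms with $\Psi_{j-1}$ and $\Psi_{j-2}$ gain at least a full power of $\xi$. Finally $\bar\delta\bg\Psi_2=0$, so $\bg\Psi_2$ occurs only with a perturbed coefficient. Multiplying by $r^{6-j}$ gives~\eqref{eq:A}.

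For~\eqref{eq:B} we repeat Teukolsky's derivation without linearising, as in~\cite{SW}. Put
\[
\mathcal D=D-3\epsilon+\bar\epsilon-4\rho-\bar\rho,\qquad
\mathcal E=\delta+\bar\pi-\bar\alpha-3\beta-4\tau .
\]
Apply $\mathcal D$ to~\eqref{eq:BN} with $j=0$, apply $\mathcal E$ to~\eqref{eq:BD} with $j=1$, and add. Using~\eqref{eq:comm} and~\eqref{R1}--\eqref{R4}, we obtain the exact identity
\begin{multline}
\big[\mathcal D(\Delta-4\gamma+\mu)-\mathcal E(\bar\delta+\pi-4\alpha)-3\Psi_2\big]\Psi_0\\
=(\sigma\bar\delta-\kappa\Delta+\Gamma)\Psi_1+3\sigma(D-3\rho)\Psi_2-3\kappa(\delta-3\tau)\Psi_2,\label{eq:exact}
\end{multline}
where
\[
\Gamma=4(\bar\delta\sigma-\Delta\kappa)-10\Psi_1+\sigma(4\bar\beta-14\alpha-4\bar\tau-6\pi)+\kappa(14\gamma+4\bar\gamma+6\mu-4\bar\mu).
\]
Lemma~\ref{lem:spin} gives $\Gamma=\cO(w^{-a-2}\xi^{2+b})$. Equation~\eqref{eq:BD} gives $(D-3\rho)\Psi_2=\cO(w^{-a-3}\xi^{4+b-s})$. Since $\delta\bg\Psi_2=0$, we also have $(\delta-3\tau)\Psi_2=\cO(w^{-a-3}\xi^{4-s})$. The right side of~\eqref{eq:exact} is therefore $\cO(w^{-2a-4}\xi^{6+b-s})$.

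On the left, $\mathcal D$, $\mathcal E$ and $\bar\delta+\pi-4\alpha$ cost $\xi/w$, and their deviations from the Schwarzschild operators cost $w^{-a-1}\xi^{1+b}$. The factor $\Delta-4\gamma+\mu$ costs $1/w$, and its deviation costs $w^{-a-1}\xi$. Together with the bound on $\Psi_2$ in Lemma~\ref{lem:spin}, this shows that the deviation of the whole bracket costs $w^{-a-2}\xi^{1+b}$. Its action on $\Psi_0$ is again $\cO(w^{-2a-4}\xi^{6+b-s})$. The Schwarzschild bracket is $r^{-5}\cT r^5$, and~\eqref{eq:B} follows.
\end{proof}

The exponent $2a$ in~\eqref{eq:B} records that the error is quadratic in the perturbation. This will allow a linear calculation to determine the logarithm exactly.

\subsection{Initial values of $\Psi_0$}

\begin{lemma}\label{lem:data}
There are harmonics $H_2$ and $H_3$, of spin weight 2 and degrees 2 and 3, such that on $t=0$
\begin{equation}
\Phi_0=6q\,(r+M)+H_2+H_3+\cO(r^{-3/4}),\qquad
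\bg\Delta\Phi_0=-6q\Big(1-\frac{23M}{4r}\Big)-\frac{3H_3}{4r}+\cO(r^{-7/4}).\label{eq:data}
\end{equation}
\end{lemma}

\begin{proof}
Let $\nabla$ be the connection of $h$. The electric part of the Weyl tensor is $E_{ij}={\rm Ric}(h)_{ij}-K_{ik}K^k{}_j$. The coordinate spheres are umbilic in the conformally flat slice. The Gauss and Codazzi equations give
\begin{equation}
\Psi_0=\frac2f\big(E_{mm}+\nabla_eK_{mm}-\nabla_mK_{em}\big),\quad
\Psi_1=\frac{-E_{em}+\nabla_mK_{ee}-\nabla_eK_{em}}{\sqrt f},\quad
\sigma=\frac{K_{mm}}{\sqrt f}.\label{eq:GC}
\end{equation}
Thus $\Psi_0,\Psi_1=\cO(r^{-4})$ and $\sigma=\cO(r^{-3})$ on $t=0$. By $(\mathrm H_4)$, Lemma~\ref{lem:spin} and~\eqref{eq:BN} with $j=0$,
\begin{equation}
Z:=\Big(\bg\Delta+\frac2r-\frac{6M}{r^2}\Big)\Phi_0=r^4\eth\Psi_1-3Mr^2\sigma+\cO(r^{-7/4}).\label{eq:Z}
\end{equation}
We may discard terms $\cO(r^{-6}\ln r)$ in $\Psi_0$ and $\Psi_1$. In particular we may drop the term quadratic in $K$, and set $\psi=1+M/2R$ in the terms linear in $K$.

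The trace-free Ricci tensor is the trace-free part of $-2\psi^{-1}\partial_i\partial_j\psi+6\psi^{-2}\partial_i\psi\,\partial_j\psi$. By~\eqref{eq:psi}, to the accuracy needed, $E_{mm}=-2r^{-5}\eth^2Y_2$ and $E_{em}=8r^{-5}\eth Y_2$. The contribution of the metric is therefore
\begin{equation}
\Phi_0=-4\eth^2Y_2,\qquad rZ=2\Phi_0.\label{eq:c1}
\end{equation}

Next expand $\hat K=\hat K^{(3)}+\hat K^{(4)}+\cO(R^{-5})$, with $\hat K^{(p)}$ homogeneous of degree $-p$. The orthonormal components of $K$ are $(R/r)^3$ times the flat orthonormal components of $\hat K$. Hence $\hat K^{(p)}$ contributes $(K_{ee},K_{em},K_{mm})=r^{-p}(A_0,A_1,A_2)$, where the $A_i$ depend only on the angles. This holds exactly for $p=3$, and up to $\cO(r^{-5})$ for $p=4$. On the Schwarzschild slice $\nabla_me=(\sqrt f/r)m$, so
\begin{equation}
\begin{aligned}
\nabla_eK_{mm}-\nabla_mK_{em}&=r^{-p-1}\big[(1-p)\sqrt f\,A_2-\eth A_1\big],\\
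\nabla_mK_{ee}-\nabla_eK_{em}&=r^{-p-1}\big[\eth A_0+(p-2)\sqrt f\,A_1\big].
\end{aligned}\label{eq:curl}
\end{equation}

For $p=3$, expansion of~\eqref{eq:BY} gives
\[
A_0=3Y+2\sum x_A\cdot P_A,\qquad A_1=3(\mathbf J\times\hat x)\cdot\hat m,\qquad A_2=-\tfrac32q,
\]
where $\mathbf J=\sum(x_A\times P_A+S_A)$. Since $A_1$ has degree 1, $\eth A_1=0$. The contribution is
\begin{equation}
\Phi_0=\frac{6qr}{\sqrt f},\qquad Z=\frac{6q}{\sqrt f}\Big(1+\frac{3M}{4r}\Big).\label{eq:c2}
\end{equation}

For $p=4$ we need only the structure of $\hat K^{(4)}$. It depends linearly and covariantly on $\sum x_A^ix_A^jP_A^k$ and $\sum x_A^iS_A^j$, so its harmonics have $L\le3$. Its Cartesian components are odd under $x\to-x$. Its only modes with $L\ge2$ are therefore a magnetic one with $L=2$ and an electric one with $L=3$. Modes with $L\le1$ do not contribute to quantities of spin weight 2.

The tensor $\hat K^{(4)}$ is trace-free and divergence-free in flat space. For a trace-free tensor $B$, the divergence vanishes when
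\begin{equation}
(R\partial_R+3)B_{ee}+\beth B_{em}+\eth B_{e\bar m}=0,\qquad
(R\partial_R+3)B_{em}-\tfrac12\eth B_{ee}+\beth B_{mm}=0.\label{eq:div}
\end{equation}
These equations fix the two modes in terms of real harmonics $X_2$ and $X_3$. With~\eqref{eq:curl} we find
\begin{align}
(A_0,A_1,A_2)&=\big(0,\ i\eth X_2,\ -\tfrac i2\eth^2X_2\big):&\Phi_0&=i\eth^2X_2,& rZ&=2\Phi_0,\label{eq:c3}\\
(A_0,A_1,A_2)&=\big(X_3,\ -\tfrac1{12}\eth X_3,\ -\tfrac1{12}\eth^2X_3\big):&\Phi_0&=\tfrac23\eth^2X_3,& rZ&=\tfrac54\Phi_0.\label{eq:c4}
\end{align}
Put $H_2=\eth^2(iX_2-4Y_2)$ and $H_3=\frac23\eth^2X_3$. Add~\eqref{eq:c1}, \eqref{eq:c2}, \eqref{eq:c3} and~\eqref{eq:c4}, expand $f^{-1/2}$, and solve~\eqref{eq:Z} for $\bg\Delta\Phi_0$. The result is~\eqref{eq:data}.
\end{proof}

\subsection{Approximate solution}

Define
\begin{gather}
G=\int_{w/v}^1\frac{(1+z)^4}{z}\,dz=\ln\frac vw+\frac{103}{12}+\cO(\xi),\qquad
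F=u\Big(1+\frac{5M}r\Big)+2M\ln\frac r{2M}+4M,\nonumber\\
\Phi_{\rm app}=-6q\Big(F-\frac{29}{64}MG\Big)+H_2-\frac12\Big(1+\frac{3u}r\Big)H_3,\qquad
\chi=\Phi_0-\Phi_{\rm app}.\label{eq:app}
\end{gather}

\begin{lemma}\label{lem:app}
We have $\cT\Phi_{\rm app}=\cO(r^{-3}\ln r)$ in $\Omega$. On $t=0$, $\chi=\cO(r^{-3/4})$ and $\partial_t\chi=\cO(r^{-7/4})$.
\end{lemma}

\begin{proof}
On harmonics of degree $L$,
\[
\cT=\partial_r\bg\Delta+\Big(\frac2r-\frac{6M}{r^2}\Big)\partial_r+\frac{(L-2)(L+3)}{2r^2}+\frac{15M}{r^3}.
\]
This gives $\cT H_2=\cO(r^{-3})$. For $L=3$, the first three terms map $1+3u/r$ to
\[
\Big(-\frac3{r^2}-\frac{3u}{r^3}\Big)-\frac{6u}{r^3}+\Big(\frac3{r^2}+\frac{9u}{r^3}\Big)+\cO(r^{-3})=\cO(r^{-3}).
\]
For $L=2$, we have $\bg\Delta F=1+4M/r+5Mu/2r^2+\cO(r^{-2})$, and so
\[
\cT F=\Big(-\frac{4M}{r^2}-\frac{5Mu}{r^3}\Big)+\Big(\frac{4M}{r^2}-\frac{10Mu}{r^3}\Big)+\frac{15Mu}{r^3}+\cO(r^{-3}\ln r)=\cO(r^{-3}\ln r).
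\]
In the coordinates $(u,v)$ we have $\bg\Delta=\partial_u$ and $\partial_r=(2/f)\partial_v$. From $\partial_vG=16r_*^4/v^5$ it follows that $\partial_u\partial_vG=-(2/r_*)\partial_vG$. Hence, for $L=2$,
\[
\cT G=\frac2f\Big(\frac2r-\frac2{r_*}-\frac{6M}{r^2}\Big)\partial_vG+\frac{15M}{r^3}G=\cO(r^{-3}\ln r).
\]

On $t=0$ we have $u=-r_*$. There $G=0$ and $F=-r-M+\cO(r^{-1}\ln r)$. Up to $\cO(r^{-2}\ln r)$,
\[
\bg\Delta F=1+\frac{3M}{2r},\qquad \bg\Delta G=\frac{16}r,\qquad \bg\Delta\Big(1+\frac{3u}r\Big)=\frac3{2r}.
\]
Since $\frac32-\frac{29}4=-\frac{23}4$, the data of $\Phi_{\rm app}$ agree with~\eqref{eq:data}. Finally, $\partial_t$ is a combination of $\bg\Delta$ and the radial derivative within the slice.
\end{proof}

We have $1-2a=-11/4$. Lemmas~\ref{lem:eqs} and~\ref{lem:app} therefore show that $(\mathrm H_s)$ implies
\begin{equation}
\cT\chi=\cO(w^{-11/4}\xi^{1+b-s}).\label{eq:Tchi}
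\end{equation}

\begin{lemma}\label{lem:energy}
There is a finite $s_0\ge4$ such that $\chi=\cO(w^{-1/2}\xi^{-s_0})$.
\end{lemma}

\begin{proof}
In the coordinates $(t,r_*)$,
\[
2f\cT=\partial_t^2-\partial_{r_*}^2-\frac{2f}{r^2}\eth\beth+O(r^{-1})(\partial_t+\partial_{r_*})+O(r^{-2}).
\]
For $V>W\ge w_0$, and with $d\omega$ the area element of the unit sphere, let
\[
\mathcal N(t)^2=\int_{W+t}^{V-t}\!\!\oint\Big(|\partial_t\chi|^2+|\partial_{r_*}\chi|^2+\frac{2f}{r^2}|\beth\chi|^2\Big)d\omega\,dr_* .
\]
Because $\oint|\beth\chi|^2\ge2\oint|\chi|^2$, this norm also controls $\chi/r$. The fluxes through both null boundaries have the favourable sign. Hence
\[
\frac{d\mathcal N}{dt}\le\frac{C\,\mathcal N}{W+t}+C\|\cT\chi\|_{L^2},
\]
with $C$ independent of $W$ and $V$.

On the domain of integration $1/\xi\le1+t/W$. Equation~\eqref{eq:Tchi} with $s=4$ gives $\|\cT\chi\|_{L^2}\lesssim W^{-9/4}(1+t/W)^3$, and Lemma~\ref{lem:app} gives $\mathcal N(0)\lesssim W^{-5/4}$. By Gr\"onwall's inequality, $\mathcal N(t)\lesssim W^{-5/4}(1+t/W)^{C+4}$.

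Divide $\Omega$ into cells, each the product of the sphere with a unit square in the coordinates $(\ln w,\ln(v/w))$. On each cell, in these coordinates, the bound just proved gives $\|\chi\|_{L^2}\lesssim w^{-3/4}\xi^{-C-5}$. By $(\mathrm H_4)$, every Sobolev norm of $\chi$ on the cell is $\lesssim w^{9/8}\xi^{-4}$. For each $i$ there is an $i'$ for which the interpolation inequality
\[
\|\chi\|_{C^i}\lesssim\|\chi\|_{L^2}^{13/15}\,\|\chi\|_{H^{i'}}^{2/15}
\]
holds. Since $-\frac{13}{15}\cdot\frac34+\frac2{15}\cdot\frac98=-\frac12$, the lemma follows with $s_0=C+5$.
\end{proof}

\section{Results}
\label{sec:results}

The main theorem concerns the region $\Omega$, which contains a piece of null infinity. Table~\ref{tab} compares it with the measured rates.

\begin{theorem}\label{thm:main}
Take any puncture data with $\sum P_A=0$, and let $w_0$ be sufficiently large. The Weyl scalars of the vacuum development, in the NR tetrad, satisfy
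\begin{align}
r^{5-j}\Psi_j&=-M\delta_{j2}+O(|u|^{9/8-j}),\qquad j=1,\dots,4,\label{eq:res1}\\
r^5\Psi_0&=-3q\Big[u+\frac{99}{64}M\ln\frac rM+\frac{29}{64}M\ln\frac{|u|}M\Big]+O(1),\label{eq:res2}
\end{align}
uniformly in $\Omega$. The radiation field is
\begin{equation}
\lim_{r\to\infty}r\Psi_4=\frac{87}{16}\,\frac{M\bar q}{u^4}+O(|u|^{-9/2}).\label{eq:res3}
\end{equation}
If $\dot Q_{ij}=0$, all five scalars peel. If $\dot Q_{ij}\ne0$, there are outgoing null geodesics along which $r^6I/\ln r$ has a nonzero limit, and peeling holds in no tetrad.
\end{theorem}

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{cccc}
$j$&Peeling exponent&Exponent measured in~\cite{HWB}&Falloff proved here\\\hline
0&5&4.8(4)&$-\frac{297}{64}Mq\,r^{-5}\ln r+O(r^{-5})$\\
1&4&3.91(7)&$O(r^{-4})$\\
2&3&2.99307(6)&$O(r^{-3})$\\
3&2&2.0135(6)&$O(r^{-2})$\\
4&1&1.01333(7)&$O(r^{-1})$
\end{tabular}
\end{ruledtabular}
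\caption{Falloff of $\Psi_j$ at fixed retarded time. The measurements were made for one binary, in one direction, during the inspiral. The last column holds at early times by Theorem~\ref{thm:main}, and at later times under the hypothesis of Theorem~\ref{thm:late}.}
\label{tab}
\end{table}

\begin{proof}
We use the tetrad~\eqref{eq:tetrad} until the last step.

\emph{Step 1: reducing the loss.} Suppose that, for some $s>0$,
\begin{equation}
(\mathrm H_s)\ \text{holds}\qquad\text{and}\qquad\chi=\cO(w^{-1/2}\xi^{-s}).\label{eq:ind}
\end{equation}
By Lemma~\ref{lem:energy} this is true for $s=s_0$. By~\eqref{eq:T}, the operator $r\cT-\bg\Delta\circ r\partial_r$ costs $1/r$. Hence~\eqref{eq:Tchi} gives
\[
\bg\Delta(r\partial_r\chi)=\cO(w^{-3/2}\xi^{b-s}).
\]
Integrate along a ray of constant $v$, starting from $t=0$, where $w=v$ and $r\partial_r\chi=\cO(v^{-3/4})$. On this ray $r$ is comparable to $v$. The integral is bounded by a multiple of $v^{s-b}\int_w^vz^{b-s-3/2}dz$. It is dominated by its lower limit, because $b<\frac12$. Therefore
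\begin{equation}
r\partial_r\chi=\cO(w^{-1/2}\xi^{b-s}).\label{eq:chir}
\end{equation}

Now integrate~\eqref{eq:chir} and~\eqref{eq:A} outwards at fixed $u$. The initial values on $t=0$ are $\chi=\cO(w^{-3/4})$ and $\Phi_j+M\delta_{j2}=\cO(w^{3-j-a})$. Both integrations preserve the bounds on derivatives. Indeed, a derivative along the ray returns the integrand, and a transverse derivative passes under the integral and adds a boundary term on $t=0$ that obeys the same bound.

We also have $\Phi_{\rm app}=\cO(w+\ln r)$, which is $\cO(w^{3-a}\xi^{-s'})$ for every $s'>0$. It follows that~\eqref{eq:ind} holds with $s$ replaced by any $s'>\max(s-b,0)$. After finitely many repetitions it holds for $s=b/2$.

The right sides of~\eqref{eq:A} and~\eqref{eq:chir} are then integrable against $dr/r$. Thus $\chi$ and $\Phi_1,\dots,\Phi_4$ have limits at null infinity, and
\begin{equation}
\begin{aligned}
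\chi&=\chi^\infty+\cO(w^{-1/2}\xi^{b/2}),&\qquad\chi^\infty&=\cO(w^{-1/2}),\\
\Phi_j&=\Phi_j^\infty+\cO(w^{3-j-a}\xi^{b/2}),&\Phi_j^\infty&=-M\delta_{j2}+\cO(w^{3-j-a}).
\end{aligned}\label{eq:lim}
\end{equation}
Since $2-\frac{29}{64}=\frac{99}{64}$, Eq.~\eqref{eq:app} gives
\begin{equation}
\Phi_0=-6q\Big[u+\frac{99}{64}M\ln\frac rM+\frac{29}{64}M\ln\frac wM\Big]+\cO(1).\label{eq:Phi0}
\end{equation}

\emph{Step 2: the radiation field.} By~\eqref{eq:app} and~\eqref{eq:lim}, the function $\Phi_0+\frac{297}{32}Mq\ln(r/M)$ has a limit
\begin{equation}
\Phi_0^\infty=-6q\Big[u+\frac{29}{64}M\ln\frac wM\Big]+(\text{a function of the angles})+\cO(w^{-1/2}).\label{eq:Phi0inf}
\end{equation}
Multiply~\eqref{eq:BN} by $r^{5-j}$ and let $r\to\infty$ at fixed $u$. By Lemma~\ref{lem:spin}, the terms containing $\nu,\gamma,\mu,\tau$ and $\beta-\bg\beta$ tend to zero. All limits here hold together with their derivatives in $u$ and the angles.

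The case $j=0$ shows that $r^2\sigma\,\Phi_2$ converges. Since $\Phi_2^\infty\neq0$ for large $w$, the limit $\sigma^\infty=\lim r^2\sigma$ exists, and Lemma~\ref{lem:spin} gives $\sigma^\infty=\cO(w^{1-a})$. Equation~\eqref{R6} gives $r\bar\lambda\to\partial_u\sigma^\infty$. Using also~\eqref{R7}, we arrive at the usual relations
\[
\partial_u\Phi_j^\infty=\eth\Phi_{j+1}^\infty+(3-j)\sigma^\infty\Phi_{j+2}^\infty,\qquad
\Phi_4^\infty=-\partial_u^2\bar\sigma^\infty .
\]
Eliminate $\Phi_1^\infty,\Phi_2^\infty,\Phi_3^\infty$ and bound the quadratic terms by~\eqref{eq:lim}. With~\eqref{eq:Phi0inf}, this yields
\[
\eth^4\Phi_4^\infty+3M\partial_u\bar\Phi_4^\infty=\partial_u^4\Phi_0^\infty+\cO(w^{-1-2a})=\frac{261}{16}\frac{Mq}{u^4}+\cO(w^{-9/2}).
\]
The operator $\eth^4$ is invertible from spin weight $-2$ to spin weight $2$. Starting from $\Phi_4^\infty=\cO(w^{-1-a})$, the equation first gives $\Phi_4^\infty=\cO(w^{-2-a})$. The second term on the left is then $\cO(w^{-3-a})$, which is smaller than the error. Since $\eth^4\bar q=6q$,
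\begin{equation}
\Phi_4^\infty=\frac{87}{32}\frac{M\bar q}{u^4}+\cO(w^{-9/2}).\label{eq:Phi4}
\end{equation}

\emph{Step 3: other tetrads.} The boost from~\eqref{eq:tetrad} to $(N\pm e)/\sqrt2$ multiplies $\Psi_j$ by $(f/2)^{1-j/2}$. It turns~\eqref{eq:lim}, \eqref{eq:Phi0} and~\eqref{eq:Phi4} into~\eqref{eq:res1}--\eqref{eq:res3}. The NR tetrad differs from the boosted one by a spatial rotation through an angle $\vartheta=O(w^{1-a}/r)$. This changes $\Psi_j$ by $\sum_iO(\vartheta^{\max(1,|i-j|)}|\Psi_i|)$. The change lies within the errors in~\eqref{eq:res1} and~\eqref{eq:res2}, and it does not affect the limit~\eqref{eq:res3}.

If $\dot Q_{ij}=0$, peeling follows from these bounds and Lemma~\ref{lem:geo}. In general, Eq.~\eqref{eq:I} gives
\[
\lim_{r\to\infty}\frac{r^6I}{\ln r}=-\frac{297}{32}Mq\,\Phi_4^\infty
=-\frac{297\cdot87}{1024}\,\frac{M^2|q|^2}{u^4}+O(|u|^{-9/2}),
\]
and the convergence is locally uniform in $u$ and the angles. If $\dot Q_{ij}\neq0$, choose a direction with $q\ne0$. By Lemma~\ref{lem:geo}, the limit is nonzero along the geodesics that start in this direction at sufficiently large $w$.
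\end{proof}

We now turn to later times. In formal expansions, the leading logarithmic coefficients at null infinity are known to be independent of $u$~\cite{CMS,VKlog}. Here the same conclusion follows from bounds on the metric alone.

\begin{theorem}\label{thm:late}
Let $u_1>-w_0$. Suppose that the coordinates extend to a smooth vacuum region $\{-w_0\le u\le u_1,\ r\ge r_1\}$. Suppose that there
\[
k_{\mu\nu}=O(r^{-1}),\qquad k(\bg\ell,\bg\ell),\ k(\bg\ell,\bg m)=O(r^{-1-b})
\]
for some $b>0$, together with all derivatives with respect to $\partial_u$, $r\partial_r$ and the rotations. Then, throughout this region and in the NR tetrad, $\Psi_j=O(r^{j-5})$ for $j\ge1$ and
\[
\Psi_0=-\frac{297}{64}\,Mq\,\frac{\ln r}{r^5}+O(r^{-5}).
\]
Here $M$ and $q$ are those of the initial data.
\end{theorem}

\begin{proof}
Decrease $b$ so that one value serves in both regions, and increase $r_1$ if necessary. Lemmas~\ref{lem:spin} and~\ref{lem:eqs} used only~\eqref{eq:k} and the vacuum equations. They therefore hold here with $w$ replaced by a constant.

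Suppose that all $\Phi_j$ are $\cO(r^s)$, which is true for $s=4$. Then $r\partial_r\Phi_j=\cO(r^{s-b})$ for $j\ge1$, and $\bg\Delta(r\partial_r\Phi_0)=\cO(r^{s-b})$. On $u=-w_0$ the value of $r\partial_r\Phi_0$ is known from~\eqref{eq:app} and~\eqref{eq:lim}. Integrating from there at constant $v$, over a bounded range of $u$, gives
\[
r\partial_r\Phi_0=-\tfrac{297}{32}Mq+\cO(r^{-b/2})+\cO(r^{s-b}).
\]
Integration outwards from $r_1$ replaces $s$ by any $s'>\max(s-b,0)$. Once $s=b/2$, a further integration gives the claim in the tetrad~\eqref{eq:tetrad}. Step 3 above converts it to the NR tetrad.
\end{proof}

For a binary with separation vector $d=x_1-x_2$ and momenta $P_1=-P_2=P$,
\begin{equation}
q=2(d\cdot\hat m)(P\cdot\hat m),\qquad |q|=|d\times\hat x|\,|P\times\hat x| .\label{eq:binary}
\end{equation}
Thus \emph{a Bowen--York binary with zero total momentum peels near spatial infinity if and only if $P=0$}, whatever its masses and spins. If $P\ne0$, the logarithm is present in every direction except those of $\pm d$ and $\pm P$.

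The binary of~\cite{HWB} has $|d|=6M_0$ and $|P|\approx0.1385M_0$, where $M_0$ is the sum of the irreducible masses. Along its orbital axis the coefficient of $r^{-5}\ln r$ has modulus $\frac{297}{64}M|d||P|\approx3.86\,MM_0^2$.

The logarithm can be removed by changing the data far from the holes.

\begin{theorem}\label{thm:fix}
Fix puncture parameters with $\sum P_A=0$. For every sufficiently large $R_1$ there is a smooth, flat, transverse-traceless tensor $B$ supported in $R\ge R_1$ with the following property. The puncture data built from $\hat K+B$ have a development in which all five Weyl scalars peel at early retarded times.
\end{theorem}

\begin{proof}
Let $\zeta$ be a smooth function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For a real constant $c$, put
\[
B_0=c\,\zeta(R/R_1)R^{-4},\qquad B_1=\tfrac16(R\partial_R+3)B_0,\qquad B_2=\tfrac12(R\partial_R+3)B_1-\tfrac14B_0 .
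\]
The trace-free tensor with $(B_{ee},B_{em},B_{mm})=(B_0Y,B_1\eth Y,B_2\eth^2Y)$ satisfies~\eqref{eq:div}. Solve the Hamiltonian constraint with $\hat K+B$, and call the resulting ADM mass $M(c)$.

In Lemma~\ref{lem:data}, $B$ adds a mode with $p=4$ and $(A_0,A_1,A_2)=c\,(Y,-\frac16\eth Y,-\frac16\eth^2Y)$. By~\eqref{eq:curl} it contributes $\Phi_0=\frac83cq$ and $rZ=\frac43cq$, and hence $\bg\Delta\Phi_0=-4cq/r$. These data are matched by adding $\frac83cq-\frac14cqG$ to $\Phi_{\rm app}$. The estimates are otherwise unchanged. The coefficient of $\ln r$ in $\Phi_0$ becomes $-\frac14\big(c+\frac{297}8M(c)\big)q$, so it remains to solve $c=-\frac{297}8M(c)$.

The mass is
\[
M(c)=\sum m_A+\frac1{16\pi}\int|\hat K+B|^2\psi^{-7}d^3x .
\]
By the maximum principle, $\psi$ depends continuously on $c$, and so does $M(c)$. Since $\psi\ge1+\sum m_A/(2|x-x_A|)$, we have $0<M(c)\le M_1+Cc^2R_1^{-5}$, with $M_1$ and $C$ independent of $c$ and $R_1$. For large $R_1$, the function $c+\frac{297}8M(c)$ is therefore positive at $c=0$ and negative at $c=-\frac{297}4M_1$. It vanishes somewhere in between.
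\end{proof}

\section{Discussion}
\label{sec:disc}

We have determined the falloff of all five Weyl scalars for Bowen--York puncture data with zero total momentum. The rates found numerically in~\cite{HWB} for $\Psi_1,\dots,\Psi_4$ hold for the whole family. The rate for $\Psi_0$ needs a logarithmic correction unless $\dot Q_{ij}=0$. The case $\dot Q_{ij}=0$ includes Brill--Lindquist data and spinning holes at rest, for which Theorem~\ref{thm:main} establishes peeling without the approximation hypothesis of~\cite{VK}.

The theorems do not conflict with the measurements in~\cite{HWB}. A fit over $30M\le r\le45M$ with an uncertainty of $0.4$ in the exponent is unlikely to reveal a logarithm. Moreover, the scalars were sampled only on the $x$-axis. The orientation of the binary is not recorded in~\cite{HWB}, but the initial data solver used there~\cite{Ansorg} conventionally places the punctures on that axis. In that case~\eqref{eq:binary} gives $q=0$ in precisely the direction that was examined. The orbital axis, where $|q|$ is largest, would be the place to look for the effect.

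The numerical coefficients admit an independent formal check, which plays no part in the proofs. Baker \emph{et al.}~\cite[Eq.~(11)]{Baker} computed the initial time derivative of the Zerilli function for a head-on Bowen--York binary in the close limit. It is proportional to $r^{-2}(1-7M/4r+\dots)$, whereas the static quadrupole solution is $r^{-2}(1+2M/3r+\dots)$. The static solution multiplied by $t=u+r_*$ solves the Zerilli equation and supplies $r^{-2}(u+2M\ln r)$. The remainder has initial time derivative $-\frac{29}{12}Mr^{-3}$. In flat space it evolves into $-\frac{29}{12}Mr^{-2}\int_0^{t/r}(1-z^2)^{-3}dz$, which contains $-\frac{29}{64}Mr^{-2}\ln(v/w)$. Both numbers agree with~\eqref{eq:app}.

For wave extraction the consequences are mild. The radiation field $\lim r\Psi_4$ exists, although null infinity is not smooth when $\dot Q_{ij}\neq0$. A polynomial extrapolation of $r^5\Psi_0$ in $1/r$, however, aims at a limit that does not exist. The divergent term is a time-independent quadrupole fixed by the puncture parameters and the ADM mass, so it can be subtracted beforehand.

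Three limitations should be noted. First, the extension through inspiral and merger in Theorem~\ref{thm:late} assumes that the weak metric bounds persist, and we know of no proof of this for a merger of comparable masses. The failure of peeling itself, in Theorem~\ref{thm:main}, does not depend on that assumption. Second, we work in a generalised harmonic gauge and have not analysed the moving puncture gauge, although the statement about $I$ along null geodesics is independent of both gauge and tetrad. Third, data with nonzero total momentum have $K\sim r^{-2}$ and lie outside the stability theorem that we use.

\end{document}
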